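\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{lmodern}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Continuity of the Root Barrier in Higher Dimensions]{A Sharp Criterion for the Continuity of the Root Barrier in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that the barrier function of Root's embedding for Brownian motion in $\R^d$ is finite and continuous wherever the target measure has a density bounded away from zero and gives mass $O(\Lambda(s)s^d)$ to balls of radius $s$, provided that $\int_0\dd s/(s\sqrt{\Lambda(s)})=\infty$. In every dimension $d\geq2$, the conclusion fails for every gauge $\Lambda$ for which this integral converges.
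\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be a Brownian motion in $\R^d$ with initial law $\mu_0$, and let $\mu$ be a second probability measure. The Skorokhod embedding problem asks for a stopping time $\tau$ with $X_\tau\sim\mu$. The solution of Root \cite{Root}, as formulated by Loynes \cite{Loynes}, stops as soon as $t\geq r(X_t)$, for a suitable function $r\colon\R^d\to[0,\infty]$. We ask which bounds on $\mu$ make the barrier function $r$ continuous.

Rost \cite{Rost} showed that Root's stopping time minimizes $\E[(\tau-t)^+]$ for all $t$ at once. For this reason it produces model-independent lower bounds for options on variance \cite{CarrLee,CoxWang}, and $r$ has been studied as the free boundary of an obstacle problem \cite{CoxWang,GOR}. That description gives only lower semi-continuity. Continuity is needed, for instance, in the uniqueness theorem for the integral equation with which Gassiat, Mijatovi\'c and Oberhauser \cite{GMO} compute $r$.

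On the line, Kleptsyn and Kurtzmann \cite{KK} found sufficient conditions for continuity on the way to their counterexample to the Cantelli conjecture. Bayraktar and Bernhardt \cite{BB} proved, for a class of one-dimensional diffusions, that $r$ is finite and continuous if $\mu$ has no atoms and a density that is locally bounded away from zero. They need no upper bound on the density. Their proof uses that two points of the barrier trap the particles between them, and this has no counterpart when $d\geq2$.

In higher dimensions, existence is well understood \cite{Rost,BCH,GKP,GOZ}. What is known about regularity comes mainly from the supercooled Stefan problem, in which $r$ is the freezing time and $\mu$ is the latent heat, see \cite{KimKim}. Engelstein, Kim and Munoz \cite{EKM} proved that $r$ is $\mathcal C^1$ where the density of $\mu$ is a positive constant, extending a one-dimensional result of Munoz \cite{Munoz}. Their proof builds on the classification of blow-ups in the parabolic obstacle problem, which is not available for a rough density. Chu, Kim and Munoz \cite{CKM} found discontinuous freezing times for densities that vanish on part of the domain. We know of no earlier work that determines how much has to be added to the lower bound of \cite{BB} when $d\geq2$.

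We answer this question. Suppose that locally $\mu$ dominates $m$ times Lebesgue measure and gives mass at most $m\Lambda(s)s^d$ to balls of radius $s$. We show that these bounds force $r$ to be continuous if, and for $d\geq2$ only if,
\begin{equation}\label{eq:test}
    \int_0^1\frac{\dd s}{s\sqrt{\Lambda(s)}}=\infty.
\end{equation}
The same integral gives a modulus of continuity. In terms of a density $f$ that is bounded away from zero, local integrability of $\exp(\sqrt f)$ implies continuity. Local integrability of $\exp(f^\gamma)$ for all $\gamma<1/2$ does not. So the theorem of \cite{BB} fails in the plane, even for densities that belong to every $L^p$ with $p<\infty$.

Two observations lie behind the proofs. The first explains the square root. Imagine that the surviving particles fill a wedge with an almost right angle, whose vertex already belongs to the barrier. Let $R_n4^{-n}$ be their density at distance $2^{-n}$ from the vertex. The lower bound on $\mu$ uses up a fraction $1/R_n$ of the particles at this scale. The others are stopped near the sides of the wedge, and the upper bound forces this to happen in a layer of relative width at least $R_n/\Lambda(2^{-n})$. The vertex can stay in place for a positive time, so that $r$ jumps, if both fractions are summable. This can be arranged exactly when $\sum_n\Lambda(2^{-n})^{-1/2}<\infty$.

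The second observation lets us prove continuity without knowing anything about the shape of the barrier. We compare the remaining occupation density at one point with the density of surviving particles at another point, by a maximum principle in both points. The second density solves the heat equation whatever $\mu$ is. Hence only the lower bound on $\mu$ enters at a maximum, and the upper bound enters only through the boundary condition.

Several of our tools are borrowed. The growth and non-degeneracy estimates and the localization by a paraboloid go back to Caffarelli \cite{Caf77,Caf98}. Doubling the variables to prove regularity is the method of Ishii and Lions \cite{IL}. Hopf--Lax inequalities, which also compare two points, have been used to control hitting times in Hele-Shaw flows \cite{CJK,CoKM}. The critical role of the right angle is known from corners in the Hele-Shaw problem \cite{KLV,Sakai}.

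Subsections \ref{subsec:Setting} and \ref{subsec:Notation} fix the assumptions and the notation. In Section \ref{sec:Continuity}, Lemmata \ref{lem:pde} and \ref{lem:growth} collect preliminary facts, and Lemmata \ref{lem:Phi} and \ref{lem:twopoint} carry out the second observation. An iteration then leads to the main result, Theorem \ref{thm:main}. Example \ref{ex:sharp} makes the first observation rigorous and proves that \eqref{eq:test} is necessary.

\subsection{Setting}\label{subsec:Setting}

Let $G$ be the Newtonian kernel (logarithmic if $d=2$, and $-|x|$ if $d=1$), normalized by $-\frac12\Delta G=\delta_0$. Write $u_\nu=G*\nu$ for the potential of a finite measure $\nu$. If $d\leq2$, let $\mu_0$ and $\mu$ have finite first moments. We assume throughout that
\begin{equation}\label{ass:order}
    u_{\mu_0}\geq u_\mu,\qquad u_\mu\ \text{is finite and continuous}.
\end{equation}
Given $r\colon\R^d\to[0,\infty]$, let $\tau=\inf\{t>0\,|\,t\geq r(X_t)\}$, let $\mu_t$ be the law of $X_{t\wedge\tau}$, and put
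\[u(t,x)=u_{\mu_t}(x)-u_\mu(x).\]
We call a lower semi-continuous $r$ \emph{Root's barrier function} if $\tau<\infty$, $X_\tau\sim\mu$, the process $(X_{t\wedge\tau})_{t\geq0}$ is uniformly integrable in case $d\leq2$, and
\begin{equation}\label{ass:regular}
    r(x)=\inf\{t>0\,|\,u(t,x)=0\}\quad\text{for all }x\in\R^d.
\end{equation}
The last condition selects one of the many functions that define the same stopping time. Since $u_{\mu_t}\uparrow u_{\mu_0}$ as $t\downarrow0$, it implies that $r$ is positive exactly on the open set
\[\II=\{x\,|\,u_{\mu_0}(x)>u_\mu(x)\}.\]

For existence we rely on \cite[Theorem 3.6]{GOZ}. For Brownian motion in dimension $d\geq3$, or killed on leaving a ball, that theorem says the following. If the Green potential of $\mu_0$ dominates that of $\mu$, and $\mu$ charges no polar set, then there is an embedding $\tau$ of $\mu$ which is the hitting time of the set $\{(t,x)\,|\,u_{\mu_t}(x)=u_\mu(x)\}$. Under \eqref{ass:order}, $\mu$ charges no polar set, and the hitting set is closed in $(0,\infty)\times\R^d$ by the proof of Lemma \ref{lem:pde}(i). So $r$ exists if $d\geq3$, and also if $d\leq2$ and both measures have compact support. In the remaining cases we take $r$ as given.

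A \emph{gauge} is a non-increasing function $\Lambda\colon(0,1]\to[1,\infty)$ such that $\sqrt s\,\Lambda(s)$ is non-decreasing. Constants are gauges, and so is $(2p+\log(1/s))^p$ for $p\geq1$. Our hypotheses on an open set $U\subset\R^d$ are that, for some $m>0$ and some gauge $\Lambda$,
\begin{gather}
    \mu[A]\geq m\operatorname{Leb}[A]\quad\text{for all Borel sets }A\subset U\cap\II,\label{ass:lower}
    \\\mu[U\cap B(x,s)]\leq m\Lambda(s)s^d\quad\text{for all }x\in\R^d\text{ and }0<s\leq1.\label{ass:upper}
\end{gather}
The measure $\mu$ may have a singular part. If \eqref{ass:upper} holds near every point, then the second half of \eqref{ass:order} is automatic.

\begin{rmk}
    Probability enters the proof of Theorem \ref{thm:main} only through Lemma \ref{lem:pde}, and that lemma is needed only on $(0,\infty)\times U$. The theorem therefore applies to the freezing time of any local solution of the supercooled Stefan problem with latent heat $\mu$ that has the properties listed there.
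\end{rmk}

\subsection{Notation}\label{subsec:Notation}

As in \cite{BB}, measures take square brackets and functions take round ones. We write $B(x,s)$ for an open ball, $\bar B(x,s)$ for its closure, $p_t$ for the heat kernel, and
\[\HH=\partial_t-\tfrac12\Delta.\]
A function $v$ is caloric if $\HH v=0$. Differential inequalities are meant in the sense of distributions. The letter $C$ stands for constants that may change from line to line. The particles that survive time $t$ are described by their present and their final positions,
\[\rho_t[A]=\PP[X_t\in A,\ \tau>t],\qquad\pi_t[A]=\PP[X_\tau\in A,\ \tau>t].\]
Finally, $\Omega=\{(t,x)\,|\,0<t<r(x)\}$ is the region in which the particles move.

\section{Continuity}\label{sec:Continuity}

The first lemma shows that $u$ solves an obstacle problem and is strictly decreasing in time until it vanishes.

\begin{lem}\label{lem:pde}\leavevmode
\begin{itemize}
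    \item[(i)] The function $u$ is continuous on $(0,\infty)\times\R^d$, and $u(t,\cdot)\downarrow0$ locally uniformly as $t\uparrow\infty$. Its positivity set is $\Omega$.
    \item[(ii)] We have $\HH u=-\pi_t$, where $0\leq\pi_t\leq\mu$. In $\Omega$ we have $\HH u=-\mu$.
    \item[(iii)] The function $\rho=-\partial_tu$ is smooth, caloric and strictly positive in $\Omega$. If we put $\rho=0$ outside $\Omega$, then $u(t,x)=\int_t^\infty\rho(t',x)\,\dd t'$.
\end{itemize}
\end{lem}

\begin{proof}
    Note that $u(t,\cdot)=u_{\rho_t}-u_{\pi_t}$. The measure $\rho_t$ has a density bounded by $(2\pi t)^{-d/2}$, so $u_{\rho_t}$ is continuous. The potentials of $\pi_t$ and $\mu-\pi_t$ are lower semi-continuous and have a continuous sum, so both are continuous. Hence $u(t,\cdot)$ is continuous. For $\varphi\in\mathcal C_c^\infty(\R^d)$ and $t_1<t_2$, It\^o's formula applied to $G*\varphi$ gives
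    \[\int\varphi\,\big(u(t_1,\cdot)-u(t_2,\cdot)\big)\,\dd x=\int_{t_1}^{t_2}\!\int\varphi\,\dd\rho_t\,\dd t.\]
    Thus $\partial_tu=-\rho_t$, and
    \begin{equation}\label{eq:lip}
        0\leq u(t_1,x)-u(t_2,x)\leq(t_2-t_1)(2\pi t_1)^{-d/2}.
    \end{equation}
    So $u$ is jointly continuous. Next, $u_{\pi_t}(x)\to0$ as $t\to\infty$ by dominated convergence. Also $u_{\rho_t}(x)\to0$, by the bound on the density, by $\PP[\tau>t]\to0$, and by uniform integrability if $d\leq2$. Dini's theorem and \eqref{ass:regular} complete the proof of (i).

    Since $\frac12\Delta u=\pi_t-\rho_t$, we have $\HH u=-\pi_t$. There are times $t_n\downarrow\tau$ with $u(t_n,X_{t_n})=0$. On $\{\tau\leq t\}$, letting $n\to\infty$ in $u(t\vee t_n,X_{t_n})=0$ gives $u(t,X_\tau)=0$. Hence $\mu-\pi_t$ does not charge $\{u(t,\cdot)>0\}$, which proves (ii).

    Differentiating $\HH u=-\mu$ in time shows that $\rho$ is caloric, hence smooth, in $\Omega$. The integral formula follows from (i). Suppose that $\rho(t,x)=0$ at a point of $\Omega$, and let $V$ be the component of $\{u(t,\cdot)>0\}$ that contains $x$. By the strong maximum principle, $\rho=0$ on $(0,t]\times V$. As $V$ is open and paths are continuous, $\rho_t[V]=0$. A path that enters $V$ after time $t$ must first meet $\partial V$, where $r\leq t$, and it is stopped there. So $\rho_{t'}[V]=0$ for all $t'\geq t$. This gives $u(t,x)=0$, a contradiction.
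\end{proof}

From here to the end of Proposition \ref{pro:modulus} we assume \eqref{ass:lower} and \eqref{ass:upper}. We divide $u$, $\rho$, $\pi_t$ and $\mu$ by $m$, which preserves Lemma \ref{lem:pde}, and so take $m=1$.

\begin{lem}\label{lem:growth}
    There is $C_d\geq1$, depending only on $d$, such that the following holds.
    \begin{itemize}
        \item[(i)] If $u(t,x)=0$, $B(x,2s)\subset U$, $s\leq1/2$ and $t>2s^2$, then $u(t,\cdot)\leq C_d\Lambda(s)s^2$ on $\bar B(x,s)$.
        \item[(ii)] If $t>0$, $\bar B(y,s)\subset U$ and $u(t,\cdot)\leq s^2/(2d)$ on $\bar B(y,s)$, then $r(y)\leq t+s^2$. In particular, $r$ is locally bounded in $U$.
    \end{itemize}
\end{lem}

\begin{proof}
    (i) Cover $\R^d$ by balls of radius $\sqrt\theta$ with centers on a lattice. Then \eqref{ass:upper} gives $\int_Up_\theta(y-y')\,\mu[\dd y']\leq C\Lambda(\sqrt\theta)$ for $\theta\leq1$. On the cylinder $(t-2s^2,t+s^2)\times B(x,2s)$, consider
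    \[\Pi(t',y)=\int_{t-2s^2}^{t'}\int_{B(x,2s)}p_{t'-\theta}(y-y')\,\pi_\theta[\dd y']\,\dd\theta.\]
    Since $\Lambda$ is a gauge, $0\leq\Pi\leq C\int_0^{3s^2}\Lambda(\sqrt\theta)\,\dd\theta\leq C\Lambda(s)s^2$. By Lemma \ref{lem:pde}(ii), $u+\Pi$ agrees almost everywhere with a caloric function $v$. By continuity, $0\leq u\leq v\leq u+C\Lambda(s)s^2$ everywhere in the cylinder. For $y\in\bar B(x,s)$, the parabolic Harnack inequality yields
    \[u(t,y)\leq u(t-s^2,y)\leq v(t-s^2,y)\leq Cv(t,x)\leq C\Lambda(s)s^2.\]

    (ii) On $[t,t+s^2]\times\bar B(y,s)$, let $v(t',x)=\frac12(|x-y|^2/d+t+s^2-t')$. Then $v\geq0$, $\HH v=-1$, and $u\leq s^2/(2d)\leq v$ on the parabolic boundary. Where $u>v$ we are in $\Omega$, so $\HH(u-v)\leq0$ there by \eqref{ass:lower}. The maximum principle gives $u\leq v$, and $v(t+s^2,y)=0$. The last claim now follows from Lemma \ref{lem:pde}(i).
\end{proof}

We now localize. Fix $x_0\in U$ and $\delta\in(0,1)$ with $\bar B(x_0,3\delta)\subset U$. On $Q=[\delta^2,\infty)\times\bar B(x_0,\delta)$ define, for $h\geq0$,
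\[w_h(t,y)=u(t+h,y)-\beta(t,y),\qquad\beta(t,y)=\frac{(|y-x_0|-\delta/2)_+^2+(2\delta^2-t)_+}{4d}.\]
The function $\beta$ is non-increasing in $t$, is at least $\delta^2/(16d)$ on the parabolic boundary of $Q$, and satisfies $\HH\beta\geq-1/2$. In particular,
\begin{equation}\label{eq:sub}
    \HH w_h\leq-\tfrac12\quad\text{where }w_h>0.
\end{equation}
By Lemma \ref{lem:growth}(ii), $u$ has compact support in $[\delta^2,\infty)\times\bar B(x_0,2\delta)$. So there is $z_0\in(0,\delta/2]$ such that $|u(t,y+z)-u(t,y)|\leq\delta^2/(32d)$ for $(t,y)\in Q$ and $|z|\leq z_0$. By Lemma \ref{lem:pde}(iii), $\rho$ has a lower bound $\rho_*>0$ on the compact set $\{u\geq\delta^2/(32d)\}\cap([\delta^2,\infty)\times\bar B(x_0,2\delta))$. Therefore
\begin{equation}\label{eq:boundary}
    \rho(t,y+z)\geq\rho_*\quad\text{if $(t,y)$ lies on the parabolic boundary of $Q$, $w_h(t,y)>0$ and $|z|\leq z_0$}.
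\end{equation}

Call $(t,y,z)$ a \emph{contact triple} if $(t,y)\in Q$, $0<|z|\leq z_0$ and $u(t,y+z)=0$. With $\Lambda_1=8dC_d\Lambda$, Lemma \ref{lem:growth}(i) says that
\begin{equation}\label{eq:contact}
    u(t,y)\leq\frac{\Lambda_1(|z|)|z|^2}{8d}\quad\text{for all contact triples}.
\end{equation}
Let $M=\max\{\sup_Qu,\ \Lambda_1(z_0)z_0^2\}$. Call $L\colon(0,z_0]\to[1,\infty)$ \emph{admissible} if $L(z_0)z_0^2=M$ and $\log L$ is a $\frac12$-Lipschitz function of $\log s$. We read $L(s)s^2$ as $0$ when $s=0$.

The next lemma builds the test function for our maximum principle. It is here that the square root appears.

\begin{lem}\label{lem:Phi}
    Let $L$ be admissible. There is a continuous function $\Phi\colon\R\times\bar B(0,z_0)\to[0,\infty)$, non-decreasing in its first argument $w$, with the following properties.
    \begin{itemize}
        \item[(i)] $\Phi(w,z)=0$ if $w\leq L(|z|)|z|^2$, and $\Phi(w,z)\leq M':=(3M)^{3/2}/z_0$ if $w\leq M$.
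        \item[(ii)] On $\{\Phi>0\}$, the function $\Phi$ is $\mathcal C^1$, it is $\mathcal C^2$ in $w$, and
        \[\Phi_w>0,\qquad-\Phi_{ww}\,|\nabla_z\Phi|^2<\Phi_w^3.\]
        \item[(iii)] If $0<s\leq z_0$ and $0<w\leq L(s)s^2$, then
        \[\Phi(w,0)\geq w\exp\Big(\frac1{500}\int_s^{z_0}\frac{\dd s'}{s'\sqrt{L(s')}}\Big).\]
    \end{itemize}
\end{lem}

\begin{proof}
    Extend $L$ by the constant $L(z_0)$ beyond $z_0$, and let $\ell(s)=2\int_{s/e}^sL(s')\,\dd s'/s'$. Then $\ell$ is $\mathcal C^1$, with $L\leq\ell\leq3L$ and $|s\ell'|\leq\ell/2$. Put
    \[a(s)=\ell(s)s^2,\qquad b(s)=\ell(s)^{3/2}s^2,\qquad a(0)=b(0)=0.\]
    We have $\frac32\leq sa'/a\leq\frac52$ and $\frac54\leq sb'/b\leq\frac{11}4$. Hence $a(|z|)$ and $b(|z|)$ are $\mathcal C^1$ functions of $z$, with vanishing gradient at $z=0$, and $b$ is an increasing bijection of $(0,\infty)$. With $\varepsilon=1/300$, define $\kappa$ and $\omega$ on $(0,\infty)$ by
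    \[\kappa(b(s))=\frac{\varepsilon}{\sqrt{\ell(s)}},\qquad\omega(\sigma)=\exp\Big(\int_\sigma^{b(z_0)}\kappa(\sigma')\,\frac{\dd\sigma'}{\sigma'}\Big).\]
    Then $\kappa\leq\varepsilon$ and $|\sigma\kappa'|\leq\kappa/5$. Observe:

    1) $\kappa(\sigma)/\sigma$ and $\kappa(\sigma)^3/\sigma$ are decreasing.

    2) $\omega'=-\kappa\omega/\sigma<0$ and $\omega''=(\kappa^2+\kappa-\sigma\kappa')\,\omega/\sigma^2>0$.

    3) $\sigma\omega(\sigma)$ is increasing and tends to $0$ as $\sigma\downarrow0$.

    \noindent Define
    \[\Phi(w,z)=\big(w-a(|z|)\big)\,\omega\big(w+b(|z|)\big)\quad\text{if }w>a(|z|),\]
    and $\Phi=0$ otherwise. For $w>0$ we have $\Phi\leq w\omega(w)$, so $\Phi$ is continuous by 3). If also $w\leq M$, then $w\leq b(z_0)$, and 3) gives $\Phi\leq b(z_0)\leq M'$. This proves (i).

    For (ii), let $s=|z|$ and $\sigma=w+b(s)$, and evaluate $\kappa$ and $\omega$ at $\sigma$. Since $0<w-a\leq\sigma$, observation 2) gives
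    \[\Phi_w\geq(1-\kappa)\,\omega\geq\frac\omega2,\qquad-\Phi_{ww}\leq\frac{2\kappa\omega}\sigma,\qquad|\nabla_z\Phi|\leq\omega\,(a'+\kappa b').\]
    There is nothing more to prove if $s=0$. If $s>0$, we use $a'\leq3\ell s$, $b'\leq3\ell^{3/2}s$, $\sigma\geq b(s)$ and 1) to get
    \[\frac{-\Phi_{ww}|\nabla_z\Phi|^2}{\Phi_w^3}\leq288\,\frac{\kappa\ell^2s^2+\kappa^3\ell^3s^2}{\sigma}\leq288\,\frac{\varepsilon\ell^{3/2}s^2+\varepsilon^3\ell^{3/2}s^2}{b(s)}=288(\varepsilon+\varepsilon^3)<1.\]

    For (iii), note that $w\leq b(s)$. So $\Phi(w,0)\geq w\,\omega(b(s))$, and
    \[\log\omega(b(s))=\int_s^{z_0}\frac{\varepsilon}{\sqrt{\ell}}\,\frac{b'}{b}\,\dd s'\geq\frac{5\varepsilon}{4\sqrt3}\int_s^{z_0}\frac{\dd s'}{s'\sqrt{L(s')}}.\]
    The constant in front exceeds $1/500$.
\end{proof}

The following lemma is the core of the argument. Any bound on the growth of $u$ away from the barrier improves after a short wait, and the better the bound, the larger the improvement. It matters that the constant $\lambda=\rho_*/M'$ depends neither on $L$ nor on $h$.

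\begin{lem}\label{lem:twopoint}
    Let $h\geq0$ and let $L$ be admissible. Suppose that $w_h(t,y)\leq L(|z|)|z|^2$ for all contact triples. Then, for every $h'>0$ and all contact triples,
    \begin{equation}\label{eq:gain}
        w_{h+h'}(t,y)\leq\frac{\Lambda_1(|z|)|z|^2}{8d\,\lambda h'}\,\exp\Big(-\frac1{500}\int_{|z|}^{z_0}\frac{\dd s}{s\sqrt{L(s)}}\Big).
    \end{equation}
\end{lem}

\begin{proof}
    Take $\Phi$ from Lemma \ref{lem:Phi}. We claim that
    \begin{equation}\label{eq:twopoint}
        J(t,y,z):=\lambda\Phi\big(w_h(t,y),z\big)-\rho(t,y+z)\leq0\quad\text{on }Q\times\bar B(0,z_0).
    \end{equation}
    Suppose not. The function $\rho$ is lower semi-continuous, and $J\leq0$ for large $t$. So $J$ attains a positive maximum $J^*$ at some point $(t,y,z)$. There $\Phi>0$, hence $w_h(t,y)>L(|z|)|z|^2\geq0$. Observe:

    1) $|z|<z_0$, because $w_h\leq M=L(z_0)z_0^2$.

    2) $(t,y)$ is not on the parabolic boundary of $Q$. Otherwise \eqref{eq:boundary} and Lemma \ref{lem:Phi}(i) would give $\rho(t,y+z)\geq\rho_*=\lambda M'\geq\lambda\Phi$.

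    3) $(t,y+z)\in\Omega$. If $z\neq0$, this holds because $(t,y,z)$ cannot be a contact triple. If $z=0$, it holds because $u(t,y)\geq w_h(t,y)>0$. So $\rho$ is smooth and caloric near $(t,y+z)$.

    We first vary $z$ and keep $(t,y)$ fixed. By 1) and 3),
    \begin{equation}\label{eq:first}
        \nabla\rho(t,y+z)=\lambda\nabla_z\Phi.
    \end{equation}
    Here and below, the derivatives of $\Phi$ are taken at $(w_h(t,y),z)$.

    We next keep $z$ fixed and vary $(t,y)$. Since $\Phi_w>0$, the equation
    \begin{equation}\label{eq:psi}
        \lambda\Phi\big(\psi(t',y'),z\big)=\rho(t',y'+z)+J^*
    \end{equation}
    defines a $\mathcal C^2$ function $\psi$ near $(t,y)$. By 2) and maximality, $w_h\leq\psi$ near $(t,y)$, with equality at $(t,y)$. It follows that $\HH\psi(t,y)\leq-1/2$. Indeed, otherwise \eqref{eq:sub} would give $\HH(w_h-\psi)\leq-\eta$ near $(t,y)$ for some $\eta>0$, and the maximum principle rules this out at a local maximum of $w_h-\psi$.

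    Differentiating \eqref{eq:psi} in space and using \eqref{eq:first} shows that $\nabla\psi(t,y)=\nabla_z\Phi/\Phi_w$. Applying $\HH$ to \eqref{eq:psi} then gives
    \[0=\Phi_w\,\HH\psi-\tfrac12\Phi_{ww}|\nabla\psi|^2\leq-\frac{\Phi_w^3+\Phi_{ww}|\nabla_z\Phi|^2}{2\Phi_w^2}.\]
    The right-hand side is negative by Lemma \ref{lem:Phi}(ii). This contradiction proves \eqref{eq:twopoint}.

    Now let $(t,y,z)$ be a contact triple, and assume that $w:=w_{h+h'}(t,y)>0$, as otherwise \eqref{eq:gain} is trivial. Both $u$ and $\beta$ are non-increasing in time, so $w_h(t',y)\geq w$ for $t'\in[t,t+h']$. Using \eqref{eq:twopoint} with zero displacement, we get
    \[u(t,y)\geq\int_t^{t+h'}\rho(t',y)\,\dd t'\geq\lambda h'\,\Phi(w,0).\]
    Since $w\leq w_h(t,y)\leq L(|z|)|z|^2$, Lemma \ref{lem:Phi}(iii) and \eqref{eq:contact} yield \eqref{eq:gain}.
\end{proof}

One application of Lemma \ref{lem:twopoint} is not enough when the integral \eqref{eq:test} diverges slowly. We therefore feed the improved bound back into the lemma. The waiting times of the successive steps will be summable, and so will the portions of the integral that they consume.

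\begin{pro}\label{pro:modulus}
    Assume \eqref{eq:test}. There are $c_d>0$, depending only on $d$, and $C,\delta'>0$ such that
    \[r(y)\leq\max\{r(x),2\delta^2\}+C\exp\Big(-c_d\int_{|x-y|}^1\frac{\dd s}{s\sqrt{\Lambda(s)}}\Big)\]
    whenever $x\in B(x_0,\delta/4)$ and $0<|x-y|<\delta'$.
\end{pro}

\begin{proof}
    Let $S(s)=\int_s^{z_0}\dd s'/(s'\sqrt{\Lambda_1(s')})$. This function is continuous and strictly decreasing, and $S(0+)=\infty$. The function
    \[L_0(s)=\max\{\Lambda_1(s),\ Mz_0^{-5/2}\sqrt s\}\]
    is admissible and equals $\Lambda_1$ on some interval $(0,s_*]\subset(0,z_0]$. Let $h>0$ be so small that $\lambda h\leq1$ and $s_0:=\sqrt h\leq\min\{s_*,\delta/4\}$. Put $h_k=(1-2^{-k})h$. We construct $s_0>s_1>\dots$ such that
    \begin{equation}\label{eq:Pk}
        w_{h_k}(t,y)\leq4^{-k}\,\frac{\Lambda_1(|z|)|z|^2}{8d}\quad\text{for all contact triples with }|z|\leq s_k,
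    \end{equation}
    and we stop at the first $k$ with $\Lambda_1(s_k)\leq4^k$. For $k=0$, the bound \eqref{eq:Pk} follows from \eqref{eq:contact}.

    Suppose that \eqref{eq:Pk} holds and $\Lambda_1(s_k)>4^k$. Define
    \[L_k(s)=L_0(s)\,\max\big\{4^{-k},\ \min\{1,\sqrt{s/s_k}\}\big\}.\]
    On $[s_k,z_0]$ we have $L_k=L_0$. On $(0,s_k]$, the two factors have logarithmic slopes in $[-\frac12,0]$ and $[0,\frac12]$, respectively, and $L_k\geq4^{-k}\Lambda_1\geq1$. So $L_k$ is admissible. By \eqref{eq:Pk} for $|z|\leq s_k$ and by \eqref{eq:contact} for $|z|>s_k$, the pair $(h_k,L_k)$ satisfies the assumption of Lemma \ref{lem:twopoint}.

    Below $s_k'=16^{-k}s_k$ we have $L_k=4^{-k}\Lambda_1$. Define $s_{k+1}<s_k'$ by
    \[S(s_{k+1})-S(s_k')=500\cdot2^{-k}\log\frac{8^{k+1}}{\lambda h}.\]
    For $|z|\leq s_{k+1}$, the exponential in \eqref{eq:gain} is then at most $\lambda h/8^{k+1}$. So \eqref{eq:gain} with $h'=2^{-k-1}h$ gives \eqref{eq:Pk} for $k+1$.

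    In each such step we also have
    \[S(s_k')-S(s_k)\leq\frac{k\log16}{\sqrt{\Lambda_1(s_k)}}\leq3k\,2^{-k}.\]
    Moreover, $S(s_0)\leq\frac12\log(1/h)$. Summing up, every $s_k$ that we construct satisfies
    \begin{equation}\label{eq:budget}
        S(s_k)\leq C_1+1001\log(1/h),
    \end{equation}
    where $C_1$ depends neither on $k$ nor on $h$. If the construction never stopped, then $s_k\to0$, and \eqref{eq:budget} would contradict $S(0+)=\infty$. So it stops at some $k$ with $\Lambda_1(s_k)\leq4^k$.

    Let $x\in B(x_0,\delta/4)$ and $t=\max\{r(x),2\delta^2\}$. Then $u(t,x)=0$, and $\beta(t,\cdot)=0$ on $\bar B(x,s_k)$. Since $\Lambda_1(s)s^2$ is increasing, \eqref{eq:Pk} gives $u(t+h_k,\cdot)\leq s_k^2/(8d)$ on $\bar B(x,s_k)$. Lemma \ref{lem:growth}(ii), with radius $s_k/2$, now shows that
    \[r(y)\leq t+h_k+s_k^2/4\leq t+2h\quad\text{if }|x-y|\leq s_k/2.\]

    Finally, given $y\neq x$, choose $h$ so that the right-hand side of \eqref{eq:budget} equals $S(2|x-y|)$. This $h$ is small enough if $|x-y|$ is small, and \eqref{eq:budget} ensures that $s_k\geq2|x-y|$. The claim follows with $c_d=1/(1001\sqrt{8dC_d})$.
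\end{proof}

We arrive at the main result.

\begin{thm}\label{thm:main}
    Let $r$ be Root's barrier function for $\mu_0$ and $\mu$ as in Subsection \ref{subsec:Setting}. Suppose that $\mu$ satisfies \eqref{ass:lower} and \eqref{ass:upper} on an open set $U\subset\R^d$, with a gauge $\Lambda$ such that
    \[\int_0^1\frac{\dd s}{s\sqrt{\Lambda(s)}}=\infty.\]
    Then $r$ is finite and continuous on $U$. Moreover, for every compact $K\subset U\cap\II$ there is a constant $C$ such that
    \[|r(x)-r(y)|\leq C\exp\Big(-c_d\int_{|x-y|}^1\frac{\dd s}{s\sqrt{\Lambda(s)}}\Big)\quad\text{for all $x,y\in K$ with $0<|x-y|\leq1$},\]
    where $c_d>0$ depends only on $d$.
\end{thm}

\begin{proof}
    By Lemma \ref{lem:growth}(ii), $r$ is locally bounded in $U$. If $x_0\in U\cap\II$, then $r(x_0)>0$. By lower semi-continuity we can choose $\delta$ so small that $r\geq2\delta^2$ on $B(x_0,\delta)$. Proposition \ref{pro:modulus}, applied to $(x,y)$ and to $(y,x)$, gives the estimate near $x_0$. Compactness extends it to $K$.

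    If $x_0\in U\setminus\II$, then $r(x_0)=0$. Proposition \ref{pro:modulus} with $x=x_0$ gives $\limsup_{y\to x_0}r(y)\leq2\delta^2$ for every small $\delta$. So $r$ is continuous at $x_0$.
\end{proof}

\begin{rmk}
    Let $\mu$ have a density $f$ on $U$, with $f\geq m$ on $U\cap\II$.

    Suppose that $\int_U\exp(\varepsilon\sqrt f)\,\dd x<\infty$ for some $\varepsilon>0$. For $s\leq1$, distinguishing whether $\varepsilon\sqrt f$ exceeds $2d\log(1/s)$ shows that
    \[f\leq(2d/\varepsilon)^2\log^2(1/s)+Cs^d\exp(\varepsilon\sqrt f).\]
    Hence \eqref{ass:upper} holds with $\Lambda(s)=C(4+\log(1/s))^2$, which satisfies \eqref{eq:test}. So $r$ is continuous on $U$. On compact subsets of $U\cap\II$, its modulus of continuity is at most a multiple of a negative power of $\log(1/|x-y|)$.

    If $f$ is bounded, then $\Lambda$ can be taken constant. In that case $r$ is locally H\"older continuous in $U\cap\II$, and the exponent is a dimensional constant times $\sqrt{m/\sup_Uf}$.
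\end{rmk}

It remains to show that \eqref{eq:test} cannot be weakened when $d\geq2$. We let the particles run freely until time $1$, and we prescribe the occupation density that remains after that time. Its positivity set is the wedge from the introduction.

\begin{ex}\label{ex:sharp}
    Let $d\geq2$, let $\mu_0=\delta_0$, and let $\Lambda$ be any gauge for which the integral in \eqref{eq:test} converges. Then there is a probability measure $\mu$ with density $f$ such that:
    \begin{itemize}
        \item[(i)] $f\geq p_1/2$ everywhere, and $f=p_1$ outside a compact set.
        \item[(ii)] $f(x)\leq C\Lambda\big(1\wedge(x_1^2+x_2^2)^{1/2}\big)$, and $\mu[B(x,s)]\leq C\Lambda(s)s^d$ for all $x$ and all $s\leq1$.
        \item[(iii)] Root's barrier function exists, $\II=\R^d$, and $r(0)=1<\liminf_{s\downarrow0}r(se_1)$.
    \end{itemize}
    Thus \eqref{ass:lower} and \eqref{ass:upper} hold on every bounded open set with a constant multiple of $\Lambda$, but $r$ is discontinuous. For $\Lambda(s)=n^2\log^3n$ with $n=20+\log(1/s)$, part (ii) shows that $\exp(f^\gamma)$ is locally integrable for every $\gamma<1/2$.
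\end{ex}

\begin{proof}
    1) \emph{A holomorphic function.} The function $k(n)=\Lambda(e^{-n})^{-1/2}$ is non-increasing and integrable on $[0,\infty)$. For $\re\zeta>0$, put
    \[T(\zeta)=\int_0^\infty\frac{n\,k(n)}{\zeta+n}\,\dd n,\qquad q(\zeta)=-T'(\zeta)=\int_0^\infty\frac{n\,k(n)}{(\zeta+n)^2}\,\dd n.\]
    For real $l\geq1$, integrating over $[0,l]$ gives $q(l)\geq k(l)/8$, and integrating over $[0,1]$ gives $q(l)\geq1/(Cl^2)$. Let $\zeta=l-i\theta$ with $|\theta|\leq\pi/2$. As $l\to\infty$, we have $T(\zeta)\to0$ and $q(\zeta)\to0$ by dominated convergence. Comparing integrands shows that, uniformly in $\theta$,
    \[q(\zeta)=q(l)\big(1+O(1/l)\big),\qquad|q'(\zeta)|\leq2q(l)/l,\qquad\im T(\zeta)=\theta q(l)\big(1+O(1/l)\big).\]

    Write $x=(\xi,x'')$, where $\xi=x_1+ix_2=se^{i\theta}$ and $x''\in\R^{d-2}$. For $d=2$, ignore everything that involves $x''$. Let $l=\log(1/s)$ and $\zeta=-\log\xi=l-i\theta$. For small $s$ and $|\theta|\leq\pi/2$, define
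    \[F(\xi)=\frac{\xi^2}{q(\zeta)},\qquad Y=\re F.\]
    Then $Y$ is harmonic, and
    \begin{equation}\label{eq:F}
        F=\frac{s^2}{q(l)}\big(e^{2i\theta}+O(1/l)\big),\qquad|\nabla Y|\leq\frac{Cs}{q(l)}.
    \end{equation}
    So there is $s_1>0$ such that, for $0<s<s_1$, we have $Y<0$ if $\pi/3\leq|\theta|\leq\pi/2$, and $Y\geq s^2/(3q(l))$ if $|\theta|\leq\pi/6$.

    2) \emph{The target measure.} Let $\Psi$ be smooth and convex, with $\Psi(\sigma)=0$ for $\sigma\leq0$ and $\Psi(\sigma)=\sigma-1$ for $\sigma\geq2$. On $\{s<s_1\}$, put $v=s^2\Psi(Y/s^2)$ where $s>0$ and $|\theta|<\pi/2$, and $v=0$ elsewhere. Then $v\geq0$, and $Y-s^2\leq v\leq Y$ where $Y\geq0$. By \eqref{eq:F}, $v$ is $\mathcal C^1$, and it is smooth for $s>0$. With $\sigma=Y/s^2$,
    \[\Delta v=4\big(\Psi(\sigma)-\sigma\Psi'(\sigma)\big)+\Psi''(\sigma)\,\frac{|\nabla Y-\sigma\nabla(s^2)|^2}{s^2}.\]
    The first term lies in $[-4,0]$, and the second vanishes unless $0\leq\sigma\leq2$. Hence
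    \[-4\leq\Delta v\leq Cq(l)^{-2}\leq C\Lambda(s).\]

    Choose a smooth $\chi\colon\R^d\to[0,1]$ with compact support in $\{s<s_1\}$ and with $\chi=1$ on $\{s\leq s_1/2,\ |x''|\leq1\}$. Define
    \[g=\varepsilon\chi v,\qquad f=p_1+\tfrac12\Delta g.\]
    As $\Delta(\chi v)$ is bounded below and has compact support, (i) holds for small $\varepsilon>0$, and $\int f\,\dd x=1$. The pointwise bound in (ii) is clear. Since $\Lambda$ is a gauge, it implies
    \[\mu[B(x,s)]\leq Cs^{d-2}\int_{|\xi|<s}\Lambda(|\xi|)\,\dd\xi\leq C\Lambda(s)s^d.\]

    3) \emph{The embedding up to time $1$.} Let $N_t$ be the law of $X_t$. Then $u_\mu=u_{N_1}-g$, so \eqref{ass:order} holds and $\II=\R^d$. For $d\geq3$, the barrier function exists by Subsection \ref{subsec:Setting}. For $d=2$, take a disc that contains the support of $\chi$. The normalized restrictions of $N_1$ and $\mu$ to this disc have a barrier function $\tilde r$, and $r=1+\tilde r$ is the barrier function for $\delta_0$ and $\mu$.

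    In all cases, $u_{\mu_t}\geq u_{N_t}>u_{N_1}\geq u_\mu$ for $t<1$. So $r\geq1$, $\mu_1=N_1$, and $u(1,\cdot)=g$. In particular, $r(0)=1$.

    4) \emph{A comparison function.} For small $s_2\leq s_1/2$, consider
    \begin{gather*}
        V=\{0<s<s_2,\ |\theta|<\pi/3,\ Y>0,\ |x''|<1\},
        \\\Gamma=\frac\varepsilon4Y+\varepsilon|x''|^2Y-4\re\big(F(\xi)T(\zeta)\big)-s^2.
    \end{gather*}
    The function $\Gamma$ is continuous on $\bar V$. In $V$ we have $\frac12\Delta\Gamma=\varepsilon(d-2)Y-2\leq-1$ if $s_2$ is small. By 1),
    \[-\re(FT)=-Y\re T+\im F\,\im T=-Y\re T+s^2\big(\theta\sin2\theta+O(1/l)\big).\]
    We may assume that $4|T|\leq\varepsilon/8$ on $V$. Then
    \[\Gamma\geq\varepsilon|x''|^2Y+\frac\varepsilon8Y+s^2\big(4\theta\sin2\theta-1+O(1/l)\big).\]
    If $\pi/6\leq|\theta|\leq\pi/3$, then $4\theta\sin2\theta\geq1.8$. If $|\theta|\leq\pi/6$, then $\theta\sin2\theta\geq0$, and $\varepsilon Y/8\geq2s^2$ for small $s$ because $q(l)\to0$. So we can fix $s_2$ such that
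    \begin{equation}\label{eq:Gamma}
        \Gamma\geq\varepsilon|x''|^2Y+s^2/2\quad\text{on }\bar V.
    \end{equation}

    5) \emph{The vertex waits.} Let $t_*=s_2^2/2$, and let $Z=u-g+\Gamma$ on $[1,1+t_*]\times\bar V$. By Lemma \ref{lem:pde}(ii),
    \[\HH Z\geq-f+\tfrac12\Delta g+1=1-p_1\geq0.\]
    We use \eqref{eq:Gamma} to check that $Z\geq0$ on the parabolic boundary. At $t=1$ we have $Z=\Gamma\geq0$. Where $Y=0$ or $s=0$, we have $g=0$. Where $|x''|=1$, we have $\Gamma\geq\varepsilon Y\geq g$. Where $s=s_2$, we have $\Gamma\geq t_*$, and $u-g\geq-t_*$ by \eqref{eq:lip}. The maximum principle gives $Z\geq0$ throughout.

    At the points $se_1$, both $F$ and $T$ are real and positive, so $\Gamma\leq\varepsilon Y/4$. Therefore
    \[u(1+t_*,se_1)\geq g-\Gamma\geq\varepsilon s^2\Big(\frac{3}{4q(l)}-1\Big)>0\quad\text{for all small }s>0.\]
    Hence $r(se_1)>1+t_*$ for all small $s>0$, which proves (iii).
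\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} E.~Bayraktar and T.~Bernhardt. On the continuity of the Root barrier. arXiv:2010.14695, 2020.

\bibitem{BCH} M.~Beiglb\"ock, A.~M.~G. Cox and M.~Huesmann. Optimal transport and Skorokhod embedding. \emph{Invent. Math.} 208:327--400, 2017.

\bibitem{Caf77} L.~A. Caffarelli. The regularity of free boundaries in higher dimensions. \emph{Acta Math.} 139:155--184, 1977.

\bibitem{Caf98} L.~A. Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.} 4:383--402, 1998.

\bibitem{CarrLee} P.~Carr and R.~Lee. Hedging variance options on continuous semimartingales. \emph{Finance Stoch.} 14:179--207, 2010.

\bibitem{CKM} R.~Chu, I.~Kim and S.~Munoz. The supercooled Stefan problem: fractal freezing and the fine structure of maximal solutions. arXiv:2512.10138, 2025.

\bibitem{CJK} C.~Collins, M.~Jacobs and I.~Kim. Free boundary regularity for tumor growth with nutrients and diffusion. arXiv:2309.05971, 2023.

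\bibitem{CoKM} C.~Collins, I.~Kim and S.~Munoz. Space-time geometry of Hele-Shaw flow. arXiv:2608.16509, 2026.

\bibitem{CoxWang} A.~M.~G. Cox and J.~Wang. Root's barrier: construction, optimality and applications to variance options. \emph{Ann. Appl. Probab.} 23:859--894, 2013.

\bibitem{EKM} M.~Engelstein, I.~Kim and S.~Munoz. Regularity of the free boundary for the supercooled Stefan problem in arbitrary dimensions. arXiv:2512.10136, 2025.

\bibitem{GMO} P.~Gassiat, A.~Mijatovi\'c and H.~Oberhauser. An integral equation for Root's barrier and the generation of Brownian increments. \emph{Ann. Appl. Probab.} 25:2039--2065, 2015.

\bibitem{GOR} P.~Gassiat, H.~Oberhauser and G.~dos Reis. Root's barrier, viscosity solutions of obstacle problems and reflected FBSDEs. \emph{Stochastic Process. Appl.} 125:4601--4631, 2015.

\bibitem{GOZ} P.~Gassiat, H.~Oberhauser and C.~Z. Zou. A free boundary characterisation of the Root barrier for Markov processes. \emph{Probab. Theory Related Fields} 180:33--69, 2021. arXiv:1905.13174.

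\bibitem{GKP} N.~Ghoussoub, Y.-H. Kim and A.~Z. Palmer. PDE methods for optimal Skorokhod embeddings. \emph{Calc. Var. Partial Differential Equations} 58:113, 2019.

\bibitem{IL} H.~Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83:26--78, 1990.

\bibitem{KimKim} I.~C. Kim and Y.-H. Kim. The Stefan problem and free targets of optimal Brownian martingale transport. \emph{Ann. Appl. Probab.} 34:2364--2414, 2024.

\bibitem{KLV} J.~R. King, A.~A. Lacey and J.~L. V\'azquez. Persistence of corners in free boundaries in Hele-Shaw flow. \emph{European J. Appl. Math.} 6:455--490, 1995.

\bibitem{KK} V.~Kleptsyn and A.~Kurtzmann. A counterexample to the Cantelli conjecture through the Skorokhod embedding problem. \emph{Ann. Probab.} 43:2250--2281, 2015.

\bibitem{Loynes} R.~M. Loynes. Stopping times on Brownian motion: some properties of Root's construction. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 16:211--218, 1970.

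\bibitem{Munoz} S.~Munoz. Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem. arXiv:2506.18741, 2025.

\bibitem{Root} D.~H. Root. The existence of certain stopping times on Brownian motion. \emph{Ann. Math. Statist.} 40:715--718, 1969.

\bibitem{Rost} H.~Rost. Skorokhod stopping times of minimal variance. In \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, pages 194--208. Springer, 1976.

\bibitem{Sakai} M.~Sakai. Small modifications of quadrature domains. \emph{Mem. Amer. Math. Soc.} 206(969), 2010.

\end{thebibliography}

\end{document}
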